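\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fO}{\mathfrak O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\newcommand{\llb}{[\![}
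\newcommand{\rrb}{]\!]}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Submodule growth of transcendental degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-4em}

\begin{abstract}
\small
We study the number of finite-index submodules of a module which are invariant
under given endomorphisms. Over $\ZZ$, the degree of polynomial growth of this
number is rational by a theorem of du~Sautoy and Grunewald. We show that over
$\ZZ[X]$, and indeed over every finitely generated ring of Krull dimension two,
the degree can be transcendental, even for two endomorphisms. We also show that
over $\ZZ_p\llb X\rrb$ no algorithm decides whether it equals a given rational
number. Both results come from an exact variational formula. As an application,
we obtain ideal zeta functions with transcendental abscissae of convergence.
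\end{abstract}

\section{Introduction}

\paragraph{Submodule growth.}
All ground rings are commutative and unital. Let $M$ be a finitely generated
module over a ring $R$ and let $\Omega\subset\End_R(M)$. The \textbf{submodule
zeta function} of $\Omega$ is
\[
\zeta_{\Omega\acts M}(s)=\sum_N |M:N|^{-s},
\]
where $N$ ranges over the $\Omega$-invariant $R$-submodules of finite index. Its
abscissa of convergence $\alpha_{\Omega\acts M}$ is the degree of polynomial
growth, as $m\to\infty$, of the number of such submodules of index at most $m$.
The ring $R$ has \textbf{polynomial submodule growth} if these degrees are finite
for all $M$ and $\Omega$.

\begin{thm}[{Segal \cite[Thm~1]{Seg97}}]\label{thm:segal}
For finitely generated rings, and for Noetherian semi-local rings with finite
residue fields, polynomial submodule growth is equivalent to having Krull
dimension at most $2$.
\end{thm}

The nature of such degrees has been a central question since the work of
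Grunewald, Segal, and Smith \cite{GSS88}. The main general result is a
consequence of the theory of cone integrals.

\begin{thm}[{du~Sautoy and Grunewald; cf.\ \cite[\S 4]{dSG00}}]\label{thm:dSG}
For $n\ge1$ and $\Omega\subset\Mat_n(\ZZ)$, the number $\alpha_{\Omega\acts\ZZ^n}$
is rational.
\end{thm}

Rationality also holds for the subgroup growth of nilpotent groups \cite{dSG00}
and for the representation growth of nilpotent groups \cite{DV17} and of
arithmetic lattices with the congruence subgroup property \cite{Avn11}. In this
article, we ask whether Theorem~\ref{thm:dSG} holds in the full range of
Theorem~\ref{thm:segal}.

\paragraph{Related work: dimension two.}
Rossmann \cite{Ros17} treated a single endomorphism over a ring of $S$-integers
and found the degree to be an integer. He deduced a formula for the ideal zeta
function of $\ZZ\llb X\rrb$ and observed that it cannot be continued
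meromorphically past its abscissa, which is $1$. One part of the theory of
\cite{dSG00} is thus known to fail in dimension two.

Lustig \cite{Lus55} had earlier counted the ideals of two-dimensional regular
local rings. Lynch \cite{Lyn23} extended his method to various two-dimensional
orders, and Chan and Lynch \cite{CL24} gave global applications. We are not aware
of an example in the literature in which $\alpha_{\Omega\acts M}$ is shown to be
irrational.

\paragraph{Main results.}
Unless otherwise stated, $R$ is a Noetherian ring with polynomial submodule growth
and $\fm$ is a maximal ideal such that $R_\fm$ is regular of dimension $2$ and
$q=|R/\fm|$ is finite. Examples are $\ZZ[X]$, $\mathbf F_q[X,Y]$,
$\ZZ_p\llb X\rrb$, and (by \cite{Ros17}) $\ZZ\llb X\rrb$.

\begin{thmabc}\label{Thm:trans}
There exist $n\ge1$ and $A,B\in\Mat_n(R)$ such that $\alpha_{\{A,B\}\acts R^n}$ is
transcendental. The transcendental numbers which arise in this way are dense in
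$(0,\infty)$.
\end{thmabc}

For $R=\ZZ[X]$, our matrices have entries in $\{0,1,2,X\}$, and they generate an
order in a product of six full matrix algebras over $\QQ(X)$. The analogous zeta
functions over $\ZZ$ are among the simplest in the subject: up to Dirichlet
polynomials, they are finite products of functions $\zeta(as-b)$; see
\cite{Sol77,BR80}.

Our second result rules out an effective general formula for the degree.

\begin{thmabc}\label{Thm:undec}
Fix a prime $p$. There is no algorithm which, given a rational number $r$ and
$n\times n$ matrices $A,B$ with entries in $\{0,1,p,X\}$, decides whether
$\alpha_{\{A,B\}\acts\ZZ_p\llb X\rrb^n}=r$.
\end{thmabc}

Both theorems rest on a family of modules whose degrees we can determine exactly.
Write $a_+=\max(a,0)$ and
\[
H(a,b)=\tfrac14(a+b)^2+\tfrac1{12}(a-b)_+^2 .
\]
We call a function $g(u,u',u'')$ on $(\RR^d)^3$ \textbf{admissible} if it is a
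finite sum of functions $H(\sfa,\sfb)$, where $\sfa$ and $\sfb$ are linear forms
with non-negative integer coefficients. Let $\Lambda(g)$ be the largest absolute
value of a first partial derivative of $g$ on $[0,1]^{3d}$. Let $\cP$ be the set
of non-zero $u=(u_l)_{l\ge1}\in\ell^2(\NN,\RR^d)$ whose $d$ coordinate sequences
$u^1,\dotsc,u^d$ are non-increasing. For a linear form $\beta$ on $\RR^d$, put
\[
F(u)=\tfrac14\beta(u_1)^2+\sum_{l\ge1}g(u_l,u_{l+1},\delta_{l1}u_1),
\qquad
\lambda(g,\beta)=\sup_{u\in\cP}\frac{2F(u)}{\|u\|^2}.
\]
By the Chinese remainder theorem,
$\zeta_{\Omega\acts M}(s)=\zeta^{\fm}(s)\zeta'(s)$, where the two factors
enumerate those $N$ for which $M/N$ is supported at $\fm$ and away from $\fm$,
respectively.

\begin{thmabc}\label{Thm:var}
Let $g$ be admissible. Suppose that the coefficients of $\beta$ are integers, each
at least $\sqrt{8+8\Lambda(g)}$, and let $|\beta|$ be their sum. Then one can
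explicitly construct an integer $n=4|\beta|+O(1)$ and a set
$\Omega\subset\Mat_{dn}(R)$ of $O(n)$ matrices such that:
\begin{enumerate}
\item the abscissa of convergence of $\zeta^\fm(s)$ is $\lambda(g,\beta)/n$;
\item the abscissa of convergence of $\zeta'(s)$ is at most $O(1)$.
\end{enumerate}
The implied constants depend on $R$, $\fm$, $d$, and $g$, but not on $\beta$.
\end{thmabc}

The endomorphisms in our examples do not commute. We make no claim about commuting
endomorphisms or about the ideal growth of commutative rings.

\paragraph{Overview.}
In \S\ref{s:var}, we prove Theorem~\ref{Thm:var}. In \S\ref{s:free}, we show that
the resulting variational problems can simulate piecewise quadratic maximisation
problems which have no positivity or monotonicity constraints. In
\S\ref{s:max}, we construct such a problem with a transcendental maximum.
Theorems~\ref{Thm:trans} and \ref{Thm:undec} are proved in \S\ref{s:proofs}, and
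\S\ref{s:app} contains two applications.

Some ingredients are borrowed. Filtering an ideal by powers of a parameter is the
method of \cite{Lus55,Lyn23}. Obtaining many submodules from a thin layer of a
module is a familiar device; cf.\ \cite{Iar72,Seg97}. The use of an irrational
rotation defined over $\QQ(i)$ was suggested by the transcendental dynamical
degree of Bell, Diller, and Jonsson \cite{BDJ20}, although our transcendence
argument is different. We encode Turing machines as in \cite{Moo90,KCG94}.

\subsection*{\textit{Notation}}
We write $\NN=\{1,2,\dotsc\}$, and $\delta_{ij}$ is the Kronecker symbol.
Partitions are non-increasing sequences of non-negative integers with finite sum
$|u|$; they are compared term by term. The norm on $\ell^2$ is $\|\cdot\|$. The
\textbf{colength} of $N\subset M$ is the length of $M/N$. Matrices act on row
vectors.

\section{Reduction to a variational problem}\label{s:var}

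Fix a finite generating set of $\fm$ which contains a regular system of parameters
$x,\pi$ of $R_\fm$. Let $S$ be the completion of $R_\fm$. Submodules with finite
quotient supported at $\fm$ may be counted over $S$. The ring $\fO=S/xS$ is a
discrete valuation ring with uniformiser $\pi$ and residue field of size $q$.

\subsection{Finite modules over $\fO$}

The \textbf{profile} of a finite $\fO$-module $T$ is the partition
$(\dim \pi^{l-1}T/\pi^lT)_{l\ge1}$. It is dual to the usual type of $T$, and it is
additive under direct sums. If $T$ has profile $a$, then its submodules and
quotients have profiles $\mu\le a$.

\begin{lemma}\label{lem:birkhoff}
Let $T$ have profile $a$, let $\mu\le a$ be a partition, and put
$e=\sum_l\mu_l(a_l-\mu_l)$. The number of submodules of $T$ of profile $\mu$
equals the number of submodules with quotient of profile $\mu$. It is at least
$q^e$ and at most $\min\bigl(q^{2e},\,4^{\sqrt{2|a|}}q^e\bigr)$.
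\end{lemma}

\begin{proof}
The first claim follows by duality. By Birkhoff's formula (see \cite{Bir35,But94};
by \cite[Ch.~II]{Mac95}, the count depends on $\fO$ only through $q$), the number
in question is
\[
\prod_{l\ge1}q^{\mu_{l+1}(a_l-\mu_l)}
\binom{a_l-\mu_{l+1}}{\mu_l-\mu_{l+1}}_{\!q}.
\]
The ratio $\binom mr_q/q^{r(m-r)}$ lies between $1$ and $\min(4,2^{r(m-r)})$, and
at most $\sqrt{2|a|}$ indices $l$ satisfy $\mu_l>\mu_{l+1}$.
\end{proof}

\begin{lemma}\label{lem:H}
Let $T$ and $T'$ have profiles $a$ and $b$. The number of pairs of submodules
$V\subset T$ and $W\subset V\oplus T'$ is at most
$q^{\sum_lH(a_l,b_l)+O(\sqrt{|a|+|b|})}$. If all $a_l$ and $b_l$ are divisible by
$6$, then it is at least $q^{\sum_lH(a_l,b_l)}$.
\end{lemma}

\begin{proof}
There are $q^{O(\sqrt{|a|+|b|})}$ choices for the profiles $\mu$ of $V$ and $\nu$
of $W$. The maximum of
\[
\mu_l(a_l-\mu_l)+\nu_l(\mu_l+b_l-\nu_l)
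\]
over real $\nu_l$ and $0\le\mu_l\le a_l$ is $H(a_l,b_l)$. It is attained at
$\mu_l=\min\bigl(a_l,(2a_l+b_l)/3\bigr)$ and $\nu_l=(\mu_l+b_l)/2$. These
sequences are non-increasing, and they are integral under the divisibility
assumption. Now apply Lemma~\ref{lem:birkhoff} twice.
\end{proof}

\subsection{Ideals with a given profile}

For an ideal $I\subset S$ of finite colength, let $T(I)=(I:x)/I$. This is a finite
$\fO$-module, and we call its profile the \textbf{profile of $I$}. The next lemma
shows that there are few ideals whose colength is close to the least one allowed
by their profile.

\begin{lemma}\label{lem:ideals}
\leavevmode
\begin{enumerate}
\item If $I$ has colength $L$ and profile $u$, then $\|u\|^2+|u|\le2L$.
\item There are at most $q^{2L-\|u\|^2+o(L)}$ such ideals, uniformly in $u$.
\item For each partition $u$, there is an ideal $I_u$ of profile $u$ and colength
$(\|u\|^2+|u|)/2$. These ideals can be chosen so that $u\ge v$ implies
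$I_u\subset I_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge0$, let $I^{(j)}=(I:x^j)$, let $T_j=T(I^{(j)})=I^{(j+1)}/I^{(j)}$, and let
$u^{(j)}$ be the profile of $T_j$. Multiplication by $x$ embeds $T_{j+1}$ into
$T_j$. In the exact sequence of $\fO$-modules
\[
0\to T_{j+1}\xrightarrow{\ x\ }I^{(j+1)}/xI^{(j+1)}\to(I^{(j+1)}+xS)/xS\to0,
\]
the last term is free of rank one. The middle term is thus isomorphic to
$\fO\oplus T_{j+1}$, and it has $T_j$ as a quotient. Hence
\[
u_l^{(j+1)}\le u_l^{(j)}\le u_l^{(j+1)}+1 .
\]
The array $(u_l^{(j)})$ is therefore a plane partition of $L$. For fixed $l$, the
entries with $u_l^{(j)}=u_l^{(j+1)}+1$ are precisely $u_l,u_l-1,\dotsc,1$. The
remaining entries of the array add up to
\[
e:=\sum_{j,l}u_l^{(j)}\bigl(u_l^{(j+1)}+1-u_l^{(j)}\bigr)
=L-\tfrac12\bigl(\|u\|^2+|u|\bigr).
\]
This proves (i).

For (ii), fix the array. We have $I^{(j)}=S$ for large $j$. Given $I^{(j+1)}$, the
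ideal $I^{(j)}$ is determined by a submodule of $\fO/\pi^L\oplus T_{j+1}$ with
quotient of profile $u^{(j)}$. By Lemma~\ref{lem:birkhoff}, there are at most
$q^{2e}$ choices in total. By MacMahon's formula, $L$ has $\exp O(L^{2/3})$ plane
partitions, and (ii) follows.

For (iii), let $e_j=\sum_l(u_l-j)_+$ and $I_u=(x^j\pi^{e_j}:j\ge0)$. The colength
of $I_u$ is $\sum_je_j=(\|u\|^2+|u|)/2$. The module $T(I_u)$ is the direct sum of
the cyclic modules generated by the $x^j\pi^{e_{j+1}}$. These have lengths
$e_j-e_{j+1}=\#\{l:u_l>j\}$, so the profile is $u$.
\end{proof}

\subsection{The endomorphisms}\label{ss:construction}

Write $g=\sum_{j=1}^rH(\sfa_j,\sfb_j)$ and put $(\sfa_0,\sfb_0)=(0,\beta(u''))$.
Given ideals
\begin{equation}\label{eq:IJ}
I_i\subset J_i\subset(I_i:\fm)\qquad(1\le i\le d)
\end{equation}
of finite index in $R$, we assign a lower and an upper ideal to each of the $3d$
variables:
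\[
\begin{array}{c|ccc}
\text{variable}&u^i&u'^{\,i}&u''^{\,i}\\\hline
\text{lower ideal}&I_i&J_i&I_i\\
\text{upper ideal}&(I_i:x)&(I_i:x)&J_i
\end{array}
\]
For a linear form $\sfa$ with non-negative integer coefficients, let $R^{\sfa}$ be
the free module in which each variable contributes as many coordinates as its
coefficient in $\sfa$. Let $\sfa^-\subset\sfa^+\subset R^\sfa$ be the direct sums
of the corresponding lower and upper ideals. A \textbf{configuration} consists of
ideals as in \eqref{eq:IJ} together with submodules $V_j,W_j$ such that
\begin{equation}\label{eq:VW}
\sfa_j^-\subset V_j\subset\sfa_j^+,\qquad
\sfa_j^-\oplus\sfb_j^-\subset W_j\subset V_j\oplus\sfb_j^+\qquad(0\le j\le r).
\end{equation}

Form the direct sum of the free modules in which the $I_i$, $J_i$, $V_j$, and
$W_j$ live. Let $m=|\beta|+O(1)$ be its rank, and put $n=4m$. Each of its $m$
coordinates carries a natural label $i\in\{1,\dotsc,d\}$. Add further summands
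$R$, called \textbf{padding}, until each label occurs exactly $n$ times. Call the
resulting module $M=R^{dn}$. A configuration defines a submodule $N\subset M$,
namely the direct sum of the $I_i$, $J_i$, $V_j$, $W_j$, and of a copy of $I_i$ in
each padding summand labelled $i$.

Each condition in \eqref{eq:IJ} and \eqref{eq:VW} says that certain maps between
summands send one component of $N$ into another. These maps are coordinate
inclusions and projections, possibly multiplied by a generator of $\fm$. Let
$\Omega$ consist of these maps, of identity maps in both directions between the
summand containing $I_i$ and each padding summand labelled $i$, and of the
projections of $M$ onto its summands. All maps are extended by zero. Then
$|\Omega|=O(n)$, and the $\Omega$-invariant submodules of finite index of $M$
correspond bijectively to configurations.

\subsection{Proof of Theorem~\ref{Thm:var}}

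Suppose that $M/N$ is supported away from $\fm$. Then $J_i=I_i$ for all $i$, so
$W_0$ and the padding components are determined by the $I_i$. Thus $N$ is
determined by its intersection with a fixed summand $R^{m_0}$ of $M$, where $m_0$
does not depend on $\beta$. This intersection has index at most $|M:N|$. Part (ii)
follows since $R$ has polynomial submodule growth.

For (i), write $\lambda=\lambda(g,\beta)$ and $\Lambda=\Lambda(g)$. Taking $u_1$ to
be a standard basis vector and $u_l=0$ for $l>1$ shows that $\lambda\ge4$.

\paragraph{The upper bound.}
Fix ideals $I_1,\dotsc,I_d$ of $S$ with profiles $u^1,\dotsc,u^d$ and total
colength $L$. Put $Z=\sum_iu_1^i$. We claim that they extend to at most
$q^{F(u)+o(L)}$ configurations.

The module $J_i/I_i$ is a subspace of the socle of $T(I_i)$, which has dimension
$u_1^i$. Let $e_i$ be its codimension, and write $e=(e_i)$ and $|e|=\sum e_i$.
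There are $q^{o(L)}$ possible vectors $e$, and for each of them at most
$4^dq^{|e|Z}$ choices of the $J_i$. Let $v^i$ be the profile of $(I_i:x)/J_i$. The
quotient of $T(I_i)$ by its socle has profile $(u^i_{l+1})_{l\ge1}$. Hence
\[
u^i_{l+1}\le v^i_l\le u_l^i,\qquad\sum_l\bigl(v_l^i-u^i_{l+1}\bigr)=e_i .
\]
For each form $\sfa$, the module $\sfa^+/\sfa^-$ is annihilated by $x$, and the
$l$th term of its profile is $\sfa\bigl(u_l,v_l,\delta_{l1}(u_1-e)\bigr)$. By
Lemma~\ref{lem:H}, the $V_j$ and $W_j$ can be chosen in at most $q^{F'+o(L)}$ ways,
where
\[
F'=\tfrac14\beta(u_1-e)^2+\sum_lg\bigl(u_l,v_l,\delta_{l1}(u_1-e)\bigr).
\]
The partial derivatives of $g$ are bounded by $\Lambda Z$ on $[0,Z]^{3d}$.
Therefore
\[
F'-F(u)\le2\Lambda|e|Z-\tfrac14\beta(e)\beta(u_1)\le-2|e|Z,
\]
and the claim follows.

Put $\Delta=2L-\|u\|^2$. By Lemma~\ref{lem:ideals}(i), each $T(I_i)$ has length at
most $\Delta$. The projection of $N$ to a coordinate labelled $i$ lies in
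$(I_i:x)$, and for all but $m$ coordinates it equals $I_i$. The colength of $N$ is
thus at least
\[
nL-m\Delta=\tfrac n2\|u\|^2+\tfrac n4\Delta .
\]
Let $sn=\lambda+4\delta$ with $\delta>0$. Given $L$, there are $q^{o(L)}$
possibilities for the colengths and profiles of the $I_i$. By
Lemma~\ref{lem:ideals}(ii), each contributes at most $q^{E+o(L)}$ to
$\zeta^\fm(s)$, where
\[
E=\Delta+\tfrac\lambda2\|u\|^2
-(\lambda+4\delta)\bigl(\tfrac12\|u\|^2+\tfrac14\Delta\bigr)\le-2\delta L .
\]
Hence $\zeta^\fm(s)$ converges for $s>\lambda/n$.

\paragraph{The lower bound.}
Let $u\in\cP$ have integer entries and let $k\in6\NN$. Take $I_i=I_{ku^i}$ and
$J_i=(I_i:\fm)$. Lemma~\ref{lem:H} yields at least $q^{k^2F(u)}$ configurations,
each of colength at most $\frac n2k^2\|u\|^2+O(k)$. Letting $k\to\infty$, we see
that the abscissa is at least $2F(u)/(n\|u\|^2)$. The function $F$ is continuous on
$\ell^2$ and homogeneous of degree $2$, and every $u\in\cP$ is the limit of
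$\lfloor ku\rfloor/k$. This proves (i).\qed

\begin{rem}\label{rem:nested}
Suppose that the supremum defining $\lambda$ is attained at a point $u$ with
$u^1\ge u^i$ for all $i$. By Lemma~\ref{lem:ideals}(iii), the lower bound can then
be obtained using only configurations with $I_1\subset I_i$ for all $i$. These
satisfy $I_1M\subset N$.
\end{rem}

\section{Reduction to an unconstrained problem}\label{s:free}

Let $\cH$ be the $\QQ$-span of the functions $\chi_+^2$, where $\chi$ is a rational
linear form on $\RR^5\times\RR^5$. Since $\chi^2=\chi_+^2+(-\chi)_+^2$, it contains
all rational quadratic forms. Each $f\in\cH$ is positively homogeneous of degree
$2$ and has a Lipschitz gradient.

Given $f\in\cH$, $\sigma\in\QQ^5$, and $\eps>0$, define a function on
$\ell^2(\NN,\RR^5)$ by
\begin{equation}\label{eq:Phi}
\Phi(\xi)=\langle\sigma,\xi_1\rangle-\tfrac12\|\xi\|^2
+\eps\sum_{l\ge1}f(\xi_l,\xi_{l+1}).
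\end{equation}
If $\eps$ is small in terms of the Lipschitz constant of $\nabla f$, then $\Phi$ is
strongly concave. It then has a unique maximiser, which is the unique solution in
$\ell^2$ of
\begin{equation}\label{eq:EL}
\begin{aligned}
\xi_1&=\sigma+\eps\nabla_1f(\xi_1,\xi_2),\\
\xi_l&=\eps\nabla_2f(\xi_{l-1},\xi_l)+\eps\nabla_1f(\xi_l,\xi_{l+1})\qquad(l\ge2).
\end{aligned}
\end{equation}
Let $G(\eps)$ be the maximum of $\Phi$. Differentiating along the ray through the
maximiser gives
\begin{equation}\label{eq:G}
G(\eps)=\tfrac12\langle\sigma,\xi_1\rangle .
\end{equation}
Replacing $\sigma$ by $\kappa\sigma$ with $\kappa>0$ multiplies the maximiser by
$\kappa$ and $G(\eps)$ by $\kappa^2$.

We now realise $\xi$ as a small perturbation of a positive decreasing sequence. Let
$d=6$ and $\mathbf e=\frac13(2,1,1,1,1,1)$. This rational unit vector belongs to a
rational orthonormal basis: apply the reflection which exchanges it with
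$(1,0,\dotsc,0)$ to the standard basis. Using this basis, write each $u\in\RR^6$
as $z\mathbf e+\xi$ with $z\in\RR$ and $\xi\in\mathbf e^\perp=\RR^5$. For
$C_1,C_2\in\NN$, put
\[
g_f(u,u',u'')=f(\xi,\xi')+C_1(z+z')^2+C_2\bigl(|u|^2+|u'|^2+|u''|^2\bigr),
\]
where $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{lem:adm}
Let $f\in\cH$. If $C_1$ is sufficiently large, and $C_2$ is sufficiently large in
terms of $C_1$, then $Kg_f$ is admissible for all sufficiently divisible $K\in\NN$.
Suitable constants can be computed from $f$.
\end{lemma}

\begin{proof}
We have $(\sfa-\sfb)_+^2=12H(\sfa,\sfb)-3(\sfa+\sfb)^2$ and
$-\chi_+^2=(-\chi)_+^2-\chi^2$. Hence $f$ is a non-negative rational combination of
admissible functions plus a rational quadratic form in the coordinates of $u$ and
$u'$. All coefficients of $z+z'$ are positive, so adding $C_1(z+z')^2$ makes the
matrix of this form non-negative. The term involving $C_2$ then makes it diagonally
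dominant. Such a form, in variables $y_i$ say, is a non-negative rational
combination of the functions $(y_i+y_j)^2=4H(0,y_i+y_j)$, where $i=j$ is allowed.
\end{proof}

For small $\eps$, let $\tau=\tau(\eps)$ be the smaller root of
$\tau=2C_1\eps(1+\tau)^2$.

\begin{prop}\label{prop:transfer}
Let $K,c>0$, let $|\sigma|\le\frac1{30}$, and let
$\beta=c\,(z+\langle\sigma,\xi\rangle)$. Let $\eps$ be sufficiently small in terms
of $C_1$ and the Lipschitz constant of $\nabla f$. Suppose that the maximiser of
$\Phi$ satisfies
\begin{equation}\label{eq:small}
|\xi_l|\le\tfrac1{30}(2C_1\eps)^{l-1}\qquad(l\ge1).
\end{equation}
Then $\lambda(Kg_f,\beta)=K(4C_2+1/\eps)$ if and only if
\begin{equation}\label{eq:tune}
K=\eps c^2\Bigl(\frac{1+\tau}2+G(\eps)\Bigr).
\end{equation}
In that case, the supremum defining $\lambda(Kg_f,\beta)$ is attained at a point
$u$ with $u^1\ge u^i$ for all $i$, whose $\xi$-component is the maximiser of $\Phi$.
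\end{prop}

\begin{proof}
Write $\beta=c\beta_0$ and $\lambda_\eps=K(4C_2+1/\eps)$. All coefficients of
$\beta_0$ are at least $\frac13-\frac1{30}>\frac14$. Put
\[
E(u)=\tfrac12\|u\|^2-\eps\sum_l\bigl(f(\xi_l,\xi_{l+1})+C_1(z_l+z_{l+1})^2\bigr).
\]
Then $E(u)\ge\frac14\|u\|^2$ and
\[
F(u)-\tfrac12\lambda_\eps\|u\|^2=\tfrac14c^2\beta_0(u_1)^2-\frac K\eps E(u).
\]
The function $\beta_0(u_1)-E(u)$ on $\ell^2$ is the sum of $\Phi(\xi)$ and a
strongly concave function of $z$. The latter has the critical point
$z_l=(1+\tau)\tau^{l-1}$, where its value is $(1+\tau)/2$. So the maximum of
$\beta_0(u_1)-E(u)$ is $\Gamma=(1+\tau)/2+G(\eps)$. Let $u^*$ be the maximiser. By
\eqref{eq:small}, it satisfies $|\xi_l|\le z_l/30$. As $\tau$ is small, it follows
that $u^*\in\cP$ and that its first coordinate sequence dominates the others.

Maximising along rays gives $\beta_0(u_1)^2\le4\Gamma E(u)$ on $\cP$, with equality
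at $u^*$. Thus
\[
F(u)-\tfrac12\lambda_\eps\|u\|^2\le(c^2\Gamma-K/\eps)E(u)
\]
on $\cP$, with equality at $u^*$. Hence $\lambda(Kg_f,\beta)-\lambda_\eps$ has the
same sign as $c^2\Gamma-K/\eps$, and both claims follow.
\end{proof}

\section{A transcendental maximum}\label{s:max}

Identify $\RR^5$ with $\CC\times\RR^3$, and write $\xi=(w,a,b,t)$ and
$y=\Imag w$. Let $\omega=(3+4i)/5$. This number has absolute value $1$. It is not
an algebraic integer and hence not a root of unity. Define
\begin{align*}
\Theta(y,a)&=(y+3a)_+^2-3(y+a)_+^2+3(y-a)_+^2-(y-3a)_+^2,\\
U(r,r')&=6(r-5r')_+^2-5(r-6r')_+^2,\\
\nu(\xi,\xi')&=\Theta(y,a)+U\bigl(a-2a',\,b+\tfrac1{12}b'\bigr)
+U\bigl(t,\,a+\tfrac1{30}a'\bigr),\\
f(\xi,\xi')&=8\Real(\omega w\overline{w'})+8aa'+8bb'+5tt'+\nu(\xi,\xi').
\end{align*}
Then $f\in\cH$. Let $\sigma=(1,1,1,1)\in\CC\times\RR^3$, and let $G(\eps)$ be the
maximum of \eqref{eq:Phi}. Our aim in this section is the following result.

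\begin{thm}\label{thm:max}
For every sufficiently small algebraic $\eps>0$, the number $G(\eps)$ is
transcendental.
\end{thm}

\paragraph{Strategy.}
Think of $l$ as time. Without $\nu$, the sequences $w$, $a$, and $b$ decay at a
common rate, $t$ decays faster, and $w$ rotates. The term $\Theta$ is non-zero only
when $w$ is within $3a$ of the real axis, and it then increases $a/b$. Once $a/b$
is large enough, the two terms involving $U$ drive $a$ and $b$ down to the size of
$t$ and restore a small ratio $a/b$. This cycle repeats for ever
(\S\ref{ss:cycle}). After each cycle, $a/|w|$ is exponentially small in the elapsed
time, so $\nu$ vanishes on an extremely long interval (\S\ref{ss:gaps}). These
intervals yield algebraic approximations to $G(\eps)$ which are too good for
$G(\eps)$ to be algebraic (\S\ref{ss:liouville}).

Throughout this section, $\eps$ is sufficiently small. Implied constants are
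absolute, except in \S\ref{ss:liouville}.

\subsection{First estimates}

For $a>0$, we have
\[
\Theta(y,a)=\begin{cases}
6a^2-2y^2,&|y|\le a,\\
(3a-|y|)^2,&a\le|y|\le3a,\\
0,&3a\le|y|.
\end{cases}
\]
In particular, $\Theta\ge0$ and
\begin{equation}\label{eq:Theta}
|\partial_1\Theta|\le\partial_2\Theta\le12a,
\qquad\partial_2\Theta=12a\ \text{ if }|y|\le a.
\end{equation}
For $r,r'>0$, we have $U(r,r')\ge0$, with equality if and only if $r\le5r'$.
Moreover,
\begin{equation}\label{eq:U}
\partial_1U=2r\,\phi(r/r'),\qquad\partial_2U=-60r'\,\psi(r/r'),
\end{equation}
where $\phi$ and $\psi$ vanish on $(0,5]$, are equal to $1$ on $[6,\infty)$, and
are given on $[5,6]$ by $\psi(\theta)=\theta-5$ and
$\phi(\theta)=6(\theta-5)/\theta$. Note that $\psi\le\phi\le\frac65\psi$.

For $N\in\NN$, let $\Phi_N$ be obtained from $\Phi$ by deleting the terms
$\nu(\xi_l,\xi_{l+1})$ with $l>N$. This function is also strongly concave.

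\begin{lemma}\label{lem:rates}
The maximiser of $\Phi$ satisfies $\xi_1=\sigma+O(\eps)$. For all $l$, we have
$w_l\ne0$ and $a_l,b_l,t_l>0$. Writing $\theta_l=a_l/b_l$ and $\eta_l=t_l/a_l$, we
have
\begin{align*}
w_{l+1}&=\eps w_l\bigl(8\omega+O(\eps)\bigr),&
a_{l+1}&=\eps a_l\bigl(8-4\phi(\theta_l)-2\psi(\eta_l)+O(\eps)\bigr),\\
t_{l+1}&=\eps t_l\bigl(5+O(\eps)\bigr),&
b_{l+1}&=\eps b_l\bigl(8-5\psi(\theta_l)+O(\eps)\bigr).
\end{align*}
The same holds for $\Phi_N$, with $\phi$ and $\psi$ replaced by $0$ for $l>N$.
\end{lemma}

\begin{proof}
For each of $\Theta$ and $U$, the derivative with respect to either argument
vanishes whenever that argument is zero, whatever the sign of the other one. These
derivatives are Lipschitz. Hence, for $v\in\{w,a,b,t\}$, the derivatives of $f$ and
$\nu$ with respect to $v$ and $v'$ are $O(|v|+|v'|)$. By \eqref{eq:EL},
\[
|v_l|\le C\eps\bigl(|v_{l-1}|+|v_l|+|v_{l+1}|\bigr)\qquad(l\ge2)
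\]
for a constant $C$. With $m_l=\sup_{j\ge l}|v_j|$, this gives
$m_{l+1}\le3C\eps m_l$. Thus $m_l=|v_l|$ and $v_{l+1}=O(\eps|v_l|)$.

The first equation in \eqref{eq:EL} now gives $v_1=1+O(\eps)$. In the equation for
$v_{l+1}$, the contribution of $\nabla_1f(\xi_{l+1},\xi_{l+2})$ is
$O(\eps^2|v_l|)$. If $a_l,b_l,t_l>0$, then the contribution of
$\nabla_2f(\xi_l,\xi_{l+1})$ is computed by \eqref{eq:U}, where the ratios $r/r'$
are $\theta_l(1+O(\eps))$ and $\eta_l(1+O(\eps))$. This gives the stated formulae,
and positivity follows by induction. The proof for $\Phi_N$ is the same.
\end{proof}

Let $\rho=8\eps+O(\eps^3)$ be the smaller root of $\rho=8\eps(1+\rho^2)$, and put
$\tilde w_l=\omega^{-l}w_l$. For $v\in\{\tilde w,a,b\}$ and $l\ge2$, equation
\eqref{eq:EL} reads
\begin{equation}\label{eq:P}
v_l=8\eps(v_{l-1}+v_{l+1})+\eps P^v_l,
\end{equation}
where $P^v_l$ is the gradient of $\nu(\xi_{l-1},\xi_l)+\nu(\xi_l,\xi_{l+1})$ with
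respect to $v_l$. In particular, $P_l^v=O(|v_{l-1}|)$ and
$|P^{\tilde w}_l|=|\partial_1\Theta(y_l,a_l)|$. The bounded sequence
$D_l=v_l-\rho v_{l-1}$ satisfies $D_l-\rho D_{l+1}=\rho P^v_l/8$. Therefore
\begin{equation}\label{eq:green}
v_l-\rho v_{l-1}=\frac18\sum_{j\ge l}\rho^{j-l+1}P^v_j .
\end{equation}
Since $|v_{j-1}|\le(9\eps)^{j-l}|v_{l-1}|$ for $j\ge l$, it follows that
\begin{equation}\label{eq:ratio}
\Bigl|\frac{v_l}{\rho v_{l-1}}-1\Bigr|
\le\sum_{j\ge l}\eps^{j-l}\frac{|P^v_j|}{|v_{j-1}|}.
\end{equation}

\subsection{Recurrence}\label{ss:cycle}

From now on, $\xi$ is the maximiser of $\Phi$. By Lemma~\ref{lem:rates},
\[
\frac{\theta_{l+1}}{\theta_l}
=\frac{8-4\phi(\theta_l)-2\psi(\eta_l)}{8-5\psi(\theta_l)}+O(\eps),
\qquad
\frac{\eta_{l+1}}{\eta_l}=\frac5{8-4\phi(\theta_l)-2\psi(\eta_l)}+O(\eps).
\]
Both ratios lie in $[\frac15,5]$. We say that a sequence \textbf{rises} at step $l$
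if it is multiplied by at least $1.01$, and that it \textbf{falls} if it is divided
by at least $1.01$. Using $\psi\le\phi\le\frac65\psi$, we obtain the following
rules.
\begin{itemize}
\item[(a)] If $\theta\le5$ and $\eta\le5$, then $\theta$ changes by a factor
$1+O(\eps)$.
\item[(b)] If $\theta\le\frac{11}2$ and $\eta\le5$, then $\eta$ falls.
\item[(c)] If $\theta\ge\frac{11}2$ and $\eta\le5$, then $\theta$ rises.
\item[(d)] If $\theta\ge6$, then $\eta$ rises.
\item[(e)] If $\eta\ge6$, then $\theta$ falls.
\item[(f)] If $\theta\le5$, then $\eta$ falls.
\end{itemize}

\begin{lemma}\label{lem:escape}
If $\theta_n\le2$ and $\eta_n\le2$, then $\theta_l\ge\frac{11}2$ for some $l>n$.
\end{lemma}

\begin{proof}
Suppose not. By (b), $\eta_l\le2$ for all $l\ge n$, so the third summand of $\nu$
vanishes near $(\xi_l,\xi_{l+1})$. Put
\[
p_l=\partial_2\Theta(y_l,a_l)\ge0,\qquad
h_l=\bigl(a_l-2a_{l+1}-5b_l-\tfrac5{12}b_{l+1}\bigr)_+ .
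\]
For $l>n$, we then have
\[
P_l^a=p_l+12h_l-24h_{l-1},\qquad P_l^b=-60h_l-5h_{l-1}.
\]
Let $Y_l=a_lb_{l-1}-a_{l-1}b_l$. By \eqref{eq:P},
\[
8(Y_l-Y_{l+1})=P_l^ab_l-P_l^ba_l=b_lp_l+(12b_l+60a_l)h_l+(5a_l-24b_l)h_{l-1}.
\]
All three terms are non-negative. Indeed, if $h_{l-1}>0$, then $\theta_{l-1}>5$,
and $4\phi\le5\psi$ gives $\theta_l\ge5-O(\eps)>24/5$. As $Y_l\to0$, we obtain
$8Y_l\ge b_l(p_l+h_l)$, that is,
\[
\theta_l-\theta_{l-1}\ge\frac{p_l+h_l}{8b_{l-1}}.
\]
The sequence $(\theta_l)_{l\ge n}$ is thus non-decreasing, and it is bounded by
assumption. Since $b_l\ge\eps b_{l-1}$, it follows that
\begin{equation}\label{eq:summable}
\sum_{l>n}\frac{p_l+h_l}{b_l}<\infty .
\end{equation}
By \eqref{eq:ratio}, $b_l/\rho^l$ tends to a positive limit, and hence so does
$a_l/\rho^l$. By \eqref{eq:Theta} and \eqref{eq:summable},
$\sum_l|P_l^{\tilde w}|/\rho^l<\infty$. Thus \eqref{eq:green} shows that
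$\tilde w_l/\rho^l$ tends to some $w_\infty\in\CC$, so that
\[
y_l/\rho^l=\Imag(\omega^lw_\infty)+o(1).
\]
The powers of $\omega$ are dense in the unit circle. Hence $|y_l|\le a_l$ for
infinitely many $l$. For these, $p_l/b_l=12\theta_l\ge12\theta_n$, which
contradicts \eqref{eq:summable}.
\end{proof}

Call $n$ a \textbf{return time} if $\theta_n\le2$ and $\frac25\le\eta_n\le2$.

\begin{lemma}\label{lem:return}
There are infinitely many return times.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rates}, $1$ is a return time. We show that each return time $n$
is followed by another. Call a number \emph{tiny} if it is at most $e^{-C/\eps}$
for an absolute constant $C>0$, and \emph{huge} if its reciprocal is tiny. Since
$\theta$ and $\eta$ change by bounded factors, either of them needs $\gg1/\eps$
steps to pass from a tiny or huge value to $[1,6]$. The sequence goes through four
stages.

First, by Lemma~\ref{lem:escape}, $\theta$ reaches $\frac{11}2$. Until then $\eta$
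falls, by (b), and this takes $\gg1/\eps$ steps, by (a). So $\eta$ is now tiny.

Second, $\theta$ rises for as long as $\eta\le5$, by (c). After $O(1)$ steps,
$\theta\ge6$ and $\eta$ starts to rise, by (d). Eventually $\eta$ exceeds $5$, and
$\theta$ is then huge.

Third, $\eta$ rises for as long as $\theta\ge6$. After $O(1)$ steps, $\eta\ge6$ and
$\theta$ starts to fall, by (e). Eventually $\theta$ drops below $6$, and $\eta$ is
then huge.

Fourth, $\theta$ falls for as long as $\eta\ge6$. After $O(1)$ steps, $\theta\le5$
and $\eta$ starts to fall, by (f). Eventually $\eta$ drops below $6$, and $\theta$
is then tiny. By (f), $\eta$ enters $[\frac25,2]$ within $O(1)$ further steps,
while $\theta$ is still tiny. This is a return time.
\end{proof}

\subsection{Long gaps}\label{ss:gaps}

Call $l$ \textbf{active} if $\nu(\xi_l,\xi_{l+1})\ne0$. The three summands of $\nu$
are non-negative near $(\xi_l,\xi_{l+1})$. If $l$ is not active, then their
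gradients therefore vanish at this point. By Lemmas~\ref{lem:escape} and
\ref{lem:return}, infinitely many indices are active.

We need the following consequence of Baker's theorem on linear forms in logarithms
\cite[Thm~3.1]{Bak75}: as $\omega$ is algebraic and not a root of unity, there is a
constant $C$ with
\begin{equation}\label{eq:baker}
|\omega^k-1|\ge k^{-C}\qquad(k\ge2).
\end{equation}

\begin{lemma}\label{lem:gaps}
There are pairs $N<N'$, with $N'/N$ arbitrarily large, such that no index strictly
between $N$ and $N'$ is active.
\end{lemma}

\begin{proof}
Let $n$ be a large return time, and let $l_1<l_2$ be the first two active indices
which are at least $n$. Let $v\in\{\tilde w,a,b\}$. We have $P^v_j=0$ for
$n<j<l_1$. If $l_1>n$, then only $\nu(\xi_{l_1},\xi_{l_1+1})$ contributes to
$P^v_{l_1}$, so that $P^v_{l_1}=O(|v_{l_1}|)=O(\eps|v_{l_1-1}|)$. For
$n<l\le l_1$, the right-hand side of \eqref{eq:ratio} is thus $O(\eps^{l_1-l+1})$.
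Hence
\begin{equation}\label{eq:frozen}
v_l/\rho^l=\bigl(1+O(\eps)\bigr)\,v_n/\rho^n
\end{equation}
for $n\le l\le l_1$. In this range, $\theta_l\le3$, and $\eta_l\le2$ by (f). So
only the summand $\Theta$ of $\nu$ is non-zero at $l_1$. This summand does not
involve $\xi_{l_1+1}$. We may therefore repeat the argument on the interval from
$l_1$ to $l_2$. It shows that \eqref{eq:frozen} holds for $n\le l\le l_2$ and that
only $\Theta$ is non-zero at $l_2$. Thus $|y_l|<3a_l$ for $l=l_1,l_2$.

Put $\delta=(2/3)^n$. By Lemma~\ref{lem:rates}, $t_n/|w_n|=O(\delta)$. As
$a_n\le\frac52t_n$, equation \eqref{eq:frozen} gives $a_l/|w_l|=O(\delta)$ for
$n\le l\le l_2$. The arguments of $w_{l_1}$ and $w_{l_2}$ are hence within
$O(\delta)$ of multiples of $\pi$.

We have $P^{\tilde w}_j=0$ for $l_1<j<l_2$. For $j\ge l_2$, \eqref{eq:Theta} and
Lemma~\ref{lem:rates} give
\[
|P_j^{\tilde w}|/|w_{j-1}|\le12a_j/|w_{j-1}|=O(2^{j-l_2}\delta).
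\]
By \eqref{eq:ratio}, $\tilde w_l/(\rho\tilde w_{l-1})=1+O(\eps^{l_2-l}\delta)$ for
$l_1<l\le l_2$. The argument of $\tilde w$ thus changes by $O(\delta)$ between
$l_1$ and $l_2$. We conclude that
\[
|\omega^{2(l_2-l_1)}-1|=O(\delta).
\]
By \eqref{eq:baker}, $l_2\ge n^3$ for large $n$. If $l_1\ge n^2$, take
$(N,N')=(n,l_1)$. Otherwise, take $(N,N')=(l_1,l_2)$. In both cases, $N'/N\ge n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}\label{ss:liouville}

Write $G=G(\eps)$. Let $N<N'$ be as in Lemma~\ref{lem:gaps}. Let $\xi^N$ be the
maximiser of $\Phi_N$ and let $G_N$ be its maximum. We claim that
\begin{equation}\label{eq:approx}
0<G-G_N=O(2^{-N'}).
\end{equation}
The upper bound follows from Lemma~\ref{lem:rates}, since
\[
G_N\ge\Phi_N(\xi)=G-\eps\sum_{l\ge N'}\nu(\xi_l,\xi_{l+1}).
\]
For the lower bound, let $\rho'$ be the smaller root of $\rho'=5\eps(1+\rho'^2)$.
For $l\ge N+2$, the equations satisfied by $\xi^N$ do not involve $\nu$. As in
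\eqref{eq:green}, the components of $\xi^N$ therefore satisfy
\begin{equation}\label{eq:tail}
(w_{l+1},a_{l+1},b_{l+1},t_{l+1})=(\rho\omega w_l,\rho a_l,\rho b_l,\rho't_l)
\qquad(l>N).
\end{equation}
As the powers of $\omega$ are dense in the unit circle, $\Theta$ is positive at
$\xi^N_l$ for some $l>N$. By Lemma~\ref{lem:rates}, all summands of $\nu$ are
non-negative along $\xi^N$. Hence $G\ge\Phi(\xi^N)>\Phi_N(\xi^N)=G_N$, which proves
\eqref{eq:approx}.

Next, consider the first $N+1$ equations satisfied by $\xi^N$. Replace each
expression $\chi_+$ in them by $\chi$ or $0$, according to its value at $\xi^N$,
and eliminate $\xi^N_{N+2}$ using \eqref{eq:tail}. We find that
$(\xi^N_1,\dotsc,\xi^N_{N+1})$ solves a linear system with right-hand side
$(\sigma,0,\dotsc,0)$ and with a matrix $1-\eps Q_N$ of size $5(N+1)$. Each row of
$Q_N$ has at most $15$ non-zero entries. These are bounded by an absolute constant,
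and they lie in a finite subset of $\QQ(\rho,\rho')$ which does not depend on $N$.
In particular, $1-\eps Q_N$ is invertible.

Suppose that $\eps$ and $G$ are algebraic. Formula \eqref{eq:G} also holds for
$\Phi_N$. Thus
\[
\gamma_N=\det(1-\eps Q_N)\,(G-G_N)
\]
is a non-zero element of the fixed number field $\QQ(\eps,\rho,\rho',G)$. By
Cramer's rule and Hadamard's inequality, all conjugates of $\gamma_N$ have absolute
value at most $e^{O(N)}$, and $\gamma_N$ has a denominator of size at most
$e^{O(N)}$. Taking the norm to $\QQ$ gives $|\gamma_N|\ge e^{-O(N)}$. However,
\eqref{eq:approx} gives $|\gamma_N|\le e^{O(N)}2^{-N'}$. Since $N'/N$ is unbounded,
this is a contradiction.\qed

\section{Proofs of Theorems~\ref{Thm:trans} and \ref{Thm:undec}}\label{s:proofs}

A standard device reduces the number of endomorphisms to two.

\begin{lemma}\label{lem:two}
Let $M$ be free, let $\Omega\subset\End_R(M)$ be finite, and let $k\ge2$ satisfy
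$(k-1)^2\ge|\Omega|$. Then there are $A,B\in\End_R(M^k)$ whose common invariant
submodules are precisely the $N^k$ with $N\subset M$ invariant under $\Omega$.
Hence $\alpha_{\{A,B\}\acts M^k}=\alpha_{\Omega\acts M}/k$. Each entry of $A$ and
$B$ is $0$, $1$, or an entry of an element of $\Omega$.
\end{lemma}

\begin{proof}
Let $E_{ij}$ denote the block matrix units. Put $A=\sum_{i<k}E_{i,i+1}$ and
$B=E_{k1}+\sum_{i<k,\,j>1}B_{ij}E_{ij}$, where the $B_{ij}$ are the elements of
$\Omega$, padded by zeros. Then $A^{k-1}B=E_{11}$, $BE_{11}=E_{k1}$, and
$A^{k-i}E_{k1}A^{j-1}=E_{ij}$. So $A$ and $B$ generate the algebra of $k\times k$
matrices over the unital $R$-algebra generated by $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:trans}]
Let $f$ be as in \S\ref{s:max} and let $\sigma=\frac1{100}(1,1,1,1)$. Using
Lemma~\ref{lem:adm}, fix $C_1\ge5$, $C_2$, and $K$ such that $g=Kg_f$ is
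admissible. By Lemma~\ref{lem:rates}, condition \eqref{eq:small} holds for all
small $\eps$.

Let $c$ be a large integer such that $\beta=c\,(z+\langle\sigma,\xi\rangle)$ has
integer coefficients. These are at least $c/4$. Hence Theorem~\ref{Thm:var}
applies, and $\lambda=\lambda(g,\beta)\ge c^2/32$. As $n=O(c)$, the abscissa of
$\zeta^\fm(s)$ exceeds that of $\zeta'(s)$ for large $c$. Thus
\[
\alpha:=\alpha_{\Omega\acts M}=\lambda/n\gg c .
\]
Define $\eps$ by $\lambda=K(4C_2+1/\eps)$. For large $c$, this number is positive
and small, so \eqref{eq:tune} holds by Proposition~\ref{prop:transfer}. If
$\lambda$ were algebraic, then $\eps$ and $\tau$ would be algebraic, and
\eqref{eq:tune} would make $G(\eps)$ algebraic. This contradicts
Theorem~\ref{thm:max}. Hence $\alpha$ is transcendental.

Finally, let $r>0$ and $k=\lceil\alpha/r\rceil$. Since $k\gg c$ and
$|\Omega|=O(c)$, Lemma~\ref{lem:two} applies for large $c$. It produces pairs of
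matrices with transcendental abscissae $\alpha/k$, and these tend to $r$ as
$c\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:undec}]
We reduce from the halting problem for Turing machines with tape alphabet
$\{0,1\}$, started on a blank tape. Given such a machine, number the pairs
consisting of a non-halting state and a scanned symbol by $0,\dotsc,m-1$. Let $m$
stand for the halting state, in which the machine idles for ever. If the symbols to
the left and right of the head are $x_0,x_1,\dotsc$ and $y_0,y_1,\dotsc$, and the
current number is $k$, we encode the machine's situation by the vector
\[
v=\Bigl(1,\ k,\ \sum_{i\ge0}x_i100^{-i},\ \sum_{i\ge0}y_i100^{-i},\ 0\Bigr)\in\RR^5.
\]
These \emph{code vectors} form a bounded set. Call $j=4k+2x_0+y_0$ the \emph{class}
of $v$. On code vectors of class $j$, one step of the machine is given by a
rational linear map $T_j$. Let $v_1,v_2,\dotsc$ encode the run of the machine.

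For $\xi=(\xi^1,\dotsc,\xi^5)$, put
$\chi_j(\xi)=4\xi^2+2\xi^3+\xi^4-(j-\frac12)\xi^1$. On code vectors,
$\chi_j\ge\frac13$ if the class is at least $j$, and $\chi_j\le-\frac13$ otherwise.
Let $\chi$ be a rational linear form in $(\xi,\xi')$ and let $\delta>0$ be
rational. Wherever $|\chi_j|>\delta|\chi|$, the function
\[
\frac1{2\delta^2}\Bigl((\chi_j+\delta\chi)_+^2+(\chi_j-\delta\chi)_+^2
-2(\chi_j)_+^2\Bigr)\in\cH
\]
equals $\chi^2$ if $\chi_j>0$ and $0$ if $\chi_j<0$. Taking $\delta$ small and
forming linear combinations, we can compute $f_1,f_2\in\cH$ such that
\[
f_1(\xi,\xi')=\langle\xi T_j,\xi'\rangle,\qquad
f_2(\xi,\xi')=-\tfrac12|\xi T_j|^2
\]
near $(v,\eps v')$ whenever $v,v'$ are code vectors, $v$ has class $j$, and
$0\le\eps\le1$. For rational $\eps$, let
\[
f=f_1+\eps f_2,\qquad\hat f=f+\chi_{4m}(\xi)_+^2 .
\]
Choose a rational $\kappa>0$ with $\kappa|v|\le\frac1{30}$ for all code vectors
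$v$. Put $\sigma=\kappa v_1$ and $\xi_l=\kappa\eps^{l-1}v_l$. Then
$\nabla_1f(\xi_l,\xi_{l+1})=0$ and $\eps\nabla_2f(\xi_l,\xi_{l+1})=\xi_{l+1}$. So
$\xi$ solves \eqref{eq:EL} for $f$. For small $\eps$, it is therefore the
maximiser, and the maximum is $\frac12|\sigma|^2$. It also satisfies
\eqref{eq:small}.

By applying Lemma~\ref{lem:adm} for $\eps=0$ and $\eps=1$ and taking convex
combinations, we find $C_1$ and $C_2$ which are suitable for $\hat f$ for every
rational $\eps\in[0,1]$. Choose a small rational $\tau>0$, put
$\eps=\tau/(2C_1(1+\tau)^2)$, and let
\[
K=\tfrac12\eps c^2\bigl(1+\tau+|\sigma|^2\bigr),\qquad
\beta=c\,(z+\langle\sigma,\xi\rangle).
\]
For sufficiently divisible $c\in\NN$, the function $Kg_{\hat f}$ is admissible and
$\beta$ has integer coefficients, each at least $c/4$. We have
$\Lambda(Kg_{\hat f})=O(\eps c^2)$, with a constant that depends only on the
machine. So Theorem~\ref{Thm:var} applies if $\tau$ is small and $c$ is large. All
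these choices are effective. Put $\lambda_\eps=K(4C_2+1/\eps)\in\QQ$.

If the machine does not halt, then $\hat f=f$ near each $(\xi_l,\xi_{l+1})$. Hence
$\xi$ is also the maximiser for $\hat f$, and Proposition~\ref{prop:transfer} gives
$\lambda(Kg_{\hat f},\beta)=\lambda_\eps$.

Suppose that the machine halts. By Proposition~\ref{prop:transfer}, applied to $f$,
the supremum $\lambda(Kg_f,\beta)=\lambda_\eps$ is attained at a point of $\cP$
with component $\xi$. Replacing $f$ by $\hat f$ strictly increases $F$ at this
point. Hence $\lambda(Kg_{\hat f},\beta)>\lambda_\eps$.

For $R=\ZZ_p\llb X\rrb$, we have $\zeta'(s)=1$. Theorem~\ref{Thm:var} and
Lemma~\ref{lem:two} thus yield two matrices with entries in $\{0,1,p,X\}$ and a
rational number which equals their abscissa if and only if the machine does not
halt.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Finitely generated rings}

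Transcendental degrees occur over every finitely generated ring of the largest
dimension allowed by Theorem~\ref{thm:segal}.

\begin{cor}
Let $R'$ be any finitely generated ring of Krull dimension $2$. Then there are a
finitely generated $R'$-module $M$ and $A,B\in\End_{R'}(M)$ such that
$\alpha_{\{A,B\}\acts M}$ is transcendental.
\end{cor}

\begin{proof}
Let $R$ be a two-dimensional integral quotient of $R'$. Its regular locus is open
and non-empty, so it contains a maximal ideal. Every maximal ideal of $R$ has
height $2$ and finite residue field. Now apply Theorems~\ref{thm:segal} and
\ref{Thm:trans} to $R$.
\end{proof}

\subsection{Ideal zeta functions}

Let $\mathsf A$ be an $R$-algebra, not necessarily associative, which is finitely
generated as an $R$-module. As in \cite{GSS88,Ros17}, its \textbf{ideal zeta
function} enumerates the two-sided $R$-ideals of finite index. Over $\ZZ$, the
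abscissa of convergence is rational whenever $\mathsf A$ is non-zero and free as a
module \cite{dSG00}.

\begin{cor}
There is a (non-associative) $R$-algebra, free of finite rank as an $R$-module,
whose ideal zeta function has transcendental abscissa of convergence.
\end{cor}

\begin{proof}
Let $A,B\in\End_R(M^k)$ be as in the proof of Theorem~\ref{Thm:trans}. Let
$\chi_1,\chi_2\colon M^k\to R$ be the projections onto the summands containing
$I_1$ in the first two copies of $M$. Define a multiplication on $M^k$ by
\[
v*v'=\chi_1(v)\,v'A+\chi_2(v)\,v'B .
\]
Every ideal is invariant under $A$ and $B$. The abscissa is thus at most
$\alpha_{\{A,B\}\acts M^k}$. Conversely, an invariant submodule $N^k$ is a
two-sided ideal whenever $I_1M\subset N$. By Proposition~\ref{prop:transfer} and
Remark~\ref{rem:nested}, these submodules alone have degree of growth
$\alpha_{\{A,B\}\acts M^k}$.
\end{proof}

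\end{document}
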